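\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\newcommand{\four}[1]{\begin{tikzpicture}[scale=.35,baseline=-.5ex]#1\end{tikzpicture}}
\newcommand{\five}[1]{\begin{tikzpicture}[scale=.65,baseline=-.5ex]
\draw[gray,dotted] (0,0) circle (1);
\foreach \n in {0,...,4}{\coordinate (b\n) at (90-72*\n:1);
\node at (90-72*\n:1.3) {\tiny\n};}#1\end{tikzpicture}}
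\newcommand{\six}[1]{\begin{tikzpicture}[scale=.65,baseline=-.5ex]
\draw[gray,dotted] (0,0) circle (1);
\foreach \n in {0,...,5}{\coordinate (b\n) at (210-60*\n:1);
\node at (210-60*\n:1.3) {\tiny\n};}#1\end{tikzpicture}}

\title{Small trivalent categories, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morrison, Peters and Snyder showed that a trivalent category whose first invariant spaces have dimensions at most $1,0,1,1,4,11,40$ is quantum $SO(3)$, quantum $G_2$, an ABA category, or the Haagerup category $H3$ up to Galois conjugation. Their proof depends on large computer calculations. We give a short proof that uses no computer. The bound $40$ forces a quotient of $\End(X^{\otimes 3})$ to have dimension at most $5$. This produces one explicit skein relation, and a single consequence of that relation determines the parameters.
\end{abstract}

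\maketitle

\section{Introduction}

This paper gives an elementary proof of the classification of small skein theories for planar trivalent graphs. Such a skein theory assigns to each $n$ a vector space $\cC_n$ spanned by graphs with $n$ boundary points. When these spaces are small, some simple graphs must be linearly dependent. One then hopes to find the coefficients of the dependence, and to show that it evaluates every closed graph. Morrison, Peters and Snyder carried this out as far as $n=6$.

\begin{mainthm}[\cite{MPS}]
The trivalent categories with $\dim\cC_4\le4$, $\dim\cC_5\le11$ and $\dim\cC_6\le40$ are the categories $SO(3)_q$ and $OSp(1|2)$, the ABA categories, the categories $(G_2)_q$, and the Haagerup fusion category $H3$ and its Galois conjugate.
\end{mainthm}

We prove this in the more precise form given by the following table, which records where each example first appears.

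\begin{center}
\begin{tabular}{l|l|c}
bounds on $\dim\cC_n$ & examples first appearing & proved in\\ \hline
$1,0,1,1,2$ & the golden categories & Theorem \ref{thm:4}\\
$1,0,1,1,3$ & $SO(3)_q$, $OSp(1|2)$ & Theorem \ref{thm:4}\\
$1,0,1,1,4,8$ & ABA & Theorem \ref{thm:5}\\
$1,0,1,1,4,9$ & $(G_2)_{\zeta_{20}}$ & Theorem \ref{thm:5}\\
$1,0,1,1,4,10$ & $(G_2)_q$ & Theorem \ref{thm:5}\\
$1,0,1,1,4,11,37$ & $H3$ and its conjugate & Theorem \ref{thm:6}\\
$1,0,1,1,4,11,40$ & none & Theorem \ref{thm:6}
\end{tabular}
\end{center}

The subject began with Kuperberg \cite{Kup}, who found the $G_2$ relations under the assumption that the graphs without cycles form bases of $\cC_n$ for $n\le5$. Most of the difficulty in \cite{MPS} lies in the last two rows of the table. Their proof uses Gram determinants for graphs with six and seven boundary points, Gr\"obner bases, and rank computations over number fields of degrees $33$ and $63$. It also needs a discharging argument for graphs with boundary, followed by a computer enumeration. We know of no other proof of these two rows.

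None of those steps is needed here. We divide $\cC_6=\End(X^{\otimes3})$ by the ideal $J$ of morphisms factoring through $X^{\otimes2}$. This ideal has dimension at least $35$, so the quotient has dimension at most $5$. The quotient contains two elements satisfying the same quadratic equation, and a few lines of algebra then give a relation which changes sign under a half-turn. A triangular linear system shows that there is only one candidate for this relation. We attach one more edge to it, read the result modulo $J$, and solve for the parameters. The identification with $H3$, which also used a computer in \cite{MPS}, is done with Frobenius reciprocity.

Several ingredients are borrowed. From \cite{MPS} we take the conventions, the ABA examples, and two arguments which we reprove: the evaluation of closed graphs in Proposition \ref{prop:6u}, and the rotational invariance of the vertex of $H3$. The first of these rests on an observation of Wernicke \cite{Wer}. Finding an unknown relation by attaching small diagrams to it is Kuperberg's method. The ideal $J$ is an analogue of the basic construction ideal used by Bisch, Jones and Liu \cite{BJ,BJL} for singly generated planar algebras. The anticommuting elements $m$ and $n$ of Section \ref{sec:six} are a standard device for pairs of projections \cite{ASS}. The results we quote without proof concern only the examples: standard facts about Temperley--Lieb and $OSp(1|2)$, the existence of Kuperberg's invariant, and three properties of the Haagerup categories.

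\section{Trivalent categories}

For an object $X$ of a $\bbC$-linear pivotal category $\cC$, write $X^n=X^{\otimes n}$ and $\cC_n=\Hom(1,X^n)$. The category is \emph{nondegenerate} if the trace pairing between $\Hom(a,b)$ and $\Hom(b,a)$ is always nondegenerate.

\begin{defn}
A \emph{trivalent category} is a nondegenerate pivotal category with an object $X$ such that $\cC_0,\dots,\cC_3$ have dimensions $1,0,1,1$, and which is generated by a rotationally invariant element of $\cC_3$, called the vertex.
\end{defn}

We do not distinguish a category from its completion under direct sums and summands. The self-duality of $X$ is symmetric, because the bigon formed from two vertices is nonzero and is unchanged by a half-turn. So $\cC_n$ is spanned by \emph{diagrams}, that is, unoriented trivalent graphs in a disc with $n$ \emph{legs} ending on the boundary. Since $\dim\cC_2=1$, the value of a closed diagram depends only on its embedding in the sphere. By nondegeneracy, a combination of diagrams vanishes exactly when it pairs to zero with every diagram. In particular, \emph{a trivalent category is determined by its values on closed diagrams}.

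A circle has some value $d\ne0$, and a monogon vanishes. We scale the vertex so that a bigon equals a strand. A triangle is then $t$ times the vertex, for some $t\in\bbC$.

A \emph{gap} is a pair of adjacent boundary points. A diagram has a \emph{cap} at a gap if the two points are joined by an arc, and a \emph{fork} there if their legs meet at a vertex. We use two operations at a gap. The operation $\mu\colon\cC_n\to\cC_{n-1}$ merges the two legs at a new vertex, and $h\colon\cC_n\to\cC_n$ joins them by a new edge. An element killed by $\mu$ at every gap pairs to zero with every diagram that has a fork. Rotation by one boundary point is denoted $\rho$.

\section{Small graphs}

A \emph{forest} is a diagram without cycles. By \emph{reduction rules} we mean a value for the circle, the vanishing of the monogon, and expressions for the $k$-gons with $2\le k\le5$ as combinations of forests.

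\begin{lem}\label{lem:reduce}
Reduction rules turn every diagram with at most five legs into a combination of forests, and every diagram with six legs into a combination of forests and the hexagon. Hence at most one trivalent category satisfies given reduction rules, and its dimensions are at most $1,0,1,1,4,10,35$.
\end{lem}

\begin{proof}
Each rule removes a circle or lowers the number of vertices. So consider a diagram with $n\le6$ legs to which no rule applies, and suppose that it has a cycle. Delete all bridges, including the legs, and call the components that still contain a cycle \emph{blocks}. As degrees are at most three, the faces of a block are bounded by simple cycles.

Contracting each block of the diagram to a point leaves an acyclic graph. If some block has degree at most one in this graph, choose an innermost such block. Otherwise every leaf is a boundary point, so all blocks have degree at most $n$, and we choose any block. The bounded faces of the chosen block are empty, since anything inside them would include a block of degree at most one. In particular the block is not a circle.

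Suppose that $a$ bridges leave the block, and that its outer cycle has $b$ further vertices. Euler's formula gives
\[ \sum_{F}(6-|F|)=6-a+b, \]
where $F$ runs over its bounded faces. No term is positive, so $a\ge6+b$. This forces $a=n=6$ and $b=0$. So the block is a hexagon, and each of its bridges leads to just one boundary point. Any other block would have degree two, and could have been chosen instead, which is impossible. Thus the diagram is the hexagon. The numbers of forests with $0,\dots,6$ legs are $1,0,1,1,4,10,34$.
\end{proof}

Consequently, suppose that an invariant of closed diagrams is $1$ on the empty diagram and obeys reduction rules, with $d\neq0$ and the bigon equal to a strand. Dividing by the radical of its pairing then gives a trivalent category.

\section{Diagrams with four legs}

The four forests in $\cC_4=\End(X^2)$ are
\[
1=\four{\draw (-1,-1) to[bend right] (-1,1) (1,-1) to[bend left] (1,1);}\,,\qquad
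e=\four{\draw (-1,1) to[bend right=50] (1,1) (-1,-1) to[bend left=50] (1,-1);}\,,\qquad
I=\four{\draw (-1,1)--(0,.4)--(1,1) (0,.4)--(0,-.4) (-1,-1)--(0,-.4)--(1,-1);}\,,\qquad
H=\four{\draw (-1,1)--(-.4,0)--(-1,-1) (-.4,0)--(.4,0) (1,1)--(.4,0)--(1,-1);}\,.
\]
They commute, and satisfy $e^2=de$, $I^2=I$, $eI=0$, $He=e$ and $HI=tI$. Rotation exchanges $1$ with $e$ and $I$ with $H$, and it fixes the square $H^2$.

\begin{thm}\label{thm:4}
A trivalent category with $\dim\cC_4\le3$ has $(d-1)(1-t)=1$. It is $SO(3)_q$ with $d=q^2+1+q^{-2}$ if $d\ne-1$, and it is $OSp(1|2)$ if $d=-1$.
\end{thm}

We deduce this from two propositions.

\begin{prop}[Non-existence and uniqueness]\label{prop:4}
If $1,e,I,H$ are linearly dependent, then $(d-1)(1-t)=1$, $\dim\cC_4\le3$, and $d$ determines $\cC$.
\end{prop}

\begin{prop}[Realization]\label{prop:4r}
Every $d\ne0,1$ is the circle value of one of the trivalent categories $SO(3)_q$ and $OSp(1|2)$, and these have $\dim\cC_4\le3$.
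\end{prop}

\subsection*{Proof of Proposition \ref{prop:4} (Non-existence and uniqueness)}
Choose a relation which is a rotational eigenvector. It is not $1\pm e=0$, as we see on multiplying by $I$. So it has the form
\begin{equation}\label{eq:IH}
H+\epsilon I+b(1+\epsilon e)=0,\qquad \epsilon=\pm1.
\end{equation}
Multiplying by $I$ and by $e$ gives
\begin{equation}\label{eq:b}
b=-t-\epsilon,\qquad b(1+\epsilon d)=-1.
\end{equation}
If $\epsilon=1$, then $H^2=b^2+(1+2b)I+b^2(d+2)e$. Subtracting the rotation of this equation gives $(1+2b)(I-H)+b(1-e)=0$, with $b\ne0$. So there is always a relation with $\epsilon=-1$, and \eqref{eq:b} gives $(d-1)(1-t)=1$.

Applied to one side of a $k$-gon, this relation leaves only forests and smaller polygons. It therefore yields reduction rules depending only on $d$, and Lemma \ref{lem:reduce} applies. \qed

\subsection*{Proof of Proposition \ref{prop:4r} (Realization)}
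Take the Temperley--Lieb category with loop value $\delta=q+q^{-1}$, where $\delta^2\ne0,1,2$, and let $X$ be the second Jones--Wenzl idempotent. Its invariant spaces have dimensions $1,0,1,1,3$, and its usual trivalent vertex has nonzero bigon. The nondegenerate quotient of the category generated by this vertex is $SO(3)_q$, and it has $d=\delta^2-1$. The value $d=-1$ comes from the $(1|2)$-dimensional representation $X$ of $OSp(1|2)$, whose square is the sum of $1$, $X$ and the adjoint representation. \qed

\medskip
Whenever the four forests span $\cC_4$, the equations \eqref{eq:b} also imply \eqref{eq:IH}. Indeed they make its left side orthogonal to $I$ and $e$, and hence, by rotation, to $H$ and $1$. Both signs occur exactly when $d^2=d+1$ and $t=1-d$. These are the two \emph{golden categories}, in which $e$ and $I$ form a basis of $\cC_4$.

\subsection{Cubic categories}
A trivalent category is \emph{cubic} if $\dim\cC_4=4$. By Proposition \ref{prop:4} the four forests are then a basis, so
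\begin{equation}\label{eq:square}
H^2=A(H+I)+B(1+e)
\end{equation}
for some scalars $A$ and $B$. Multiplying by $I$ and by $e$ gives
\begin{equation}\label{eq:AB}
B=t^2-At-A,\qquad Bd=1-A-B.
\end{equation}
We will calculate with $t$ and $A$ rather than $t$ and $d$. Throughout, we put
\[ p=t-A. \]

\begin{lem}\label{lem:cubic}
In a cubic category, $d$ and $t$ determine $A$ and $B$, and $2p\ne1$. Moreover $B=0$ if and only if $t^2=t+1$, and in that case $A=1$.
\end{lem}

\begin{proof}
The equations \eqref{eq:b} have no solution for either sign. That is, $Q=d+t+dt$ and $d+t-dt-2$ are nonzero. From \eqref{eq:AB} we get
\[ QA=(d+1)t^2-1,\qquad QB=1+t-t^2,\qquad Q(1-2p)=d+t-dt-2. \]
If $B=0$, the second equation of \eqref{eq:AB} gives $A=1$.
\end{proof}

\section{Diagrams with five legs}

Number the boundary points modulo $5$. The ten forests are the rotations $T_i$ and $F_i$ of the first two diagrams below, where the subscript names the leg on the axis of symmetry.
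\[
T_0=\five{\draw (b0)--(0,.15)--(-18:.5) (b1)--(-18:.5)--(b2) (0,.15)--(198:.5) (b3)--(198:.5)--(b4);}\qquad
F_0=\five{\draw (b0)--(0,.2) (b4)--(0,.2)--(b1) (b2) .. controls (0,-.2) .. (b3);}\qquad
P=\five{\draw (90:.5)--(18:.5)--(-54:.5)--(-126:.5)--(162:.5)--cycle;
\draw (90:.5)--(b0) (18:.5)--(b1) (-54:.5)--(b2) (-126:.5)--(b3) (162:.5)--(b4);}
\]

Two sets of relations will appear, each including \eqref{eq:square}. The \emph{ABA relations} have $d\ne0$ arbitrary, $\zeta$ a primitive fifth root of unity, and
\begin{equation}\label{eq:ABA}
t=-\zeta^2-\zeta^3,\qquad A=1,\qquad B=0,\qquad \sum_i\zeta^iT_i=0.
\end{equation}
The values of $t$ here are the two roots of $t^2=t+1$. The \emph{$G_2$ relations} have a parameter $z=q^2+q^{-2}\ne-1,\pm\sqrt2$. With $\alpha=1/((z+1)(z^2-2))$, they are
\begin{equation}\label{eq:G2}
\begin{gathered}
d=z^5+z^4-5z^3-4z^2+6z+3,\qquad t=-\frac{z-1}{z^2-2},\\
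A=z\alpha,\qquad B=(z+1)\alpha^2,\qquad P+\alpha\sum_iT_i+\alpha^2\sum_iF_i=0.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:5}
A cubic category with $\dim\cC_5\le10$ is an ABA category or a $(G_2)_q$. In the first case $\dim\cC_5=8$. In the second case $\dim\cC_5=10$, except when $q$ is a primitive $20$th root of unity, where $(d,t)=(-1,-1)$ and $\dim\cC_5=9$.
\end{thm}

Again there are two propositions.

\begin{prop}[Non-existence and uniqueness]\label{prop:5}
If the eleven diagrams $P,T_i,F_i$ are linearly dependent in a cubic category, then \eqref{eq:ABA} or \eqref{eq:G2} holds, and $\dim\cC_5$ is as in Theorem \ref{thm:5}. Each of these sets of relations yields reduction rules, and so determines the category.
\end{prop}

\begin{prop}[Realization]\label{prop:5r}
Whenever $d\ne0$, the relations \eqref{eq:ABA} hold in a trivalent category $ABA_{(d,t)}$, and the relations \eqref{eq:G2} hold in a trivalent category $(G_2)_q$.
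\end{prop}

By Theorem \ref{thm:4}, these examples are cubic whenever $(d-1)(1-t)\neq1$.

\subsection*{Proof of Proposition \ref{prop:5} (Non-existence and uniqueness)}
Let $\square_i$ be the square with a fork at the gap opposite $i$, and let $P_i$ be the result of applying $h$ to $P$ at that gap. At the gap $(2,3)$ we have
\begin{equation}\label{eq:h1}
hF_1=T_2,\qquad hF_4=T_3,\qquad hT_0=P,\qquad hF_0=F_0,
\end{equation}
and $h$ multiplies $F_2,F_3,T_1,T_4$ by $t$. The square relation supplies the remaining values:
\begin{equation}\label{eq:h2}
\begin{aligned}
hT_2&=A(T_2+T_4)+B(F_1+F_0), & \square_i&=A(T_{i+1}+T_{i-1})+B(F_{i+2}+F_{i-2}),\\
hT_3&=A(T_3+T_1)+B(F_4+F_0), & P_i&=AP+BT_i+A\square_i+BtF_i.
\end{aligned}
\end{equation}
At the same gap, with the points $4$ and $0$ placed at the bottom, $\mu$ acts by
\[
\begin{array}{c|ccccc|ccccc}
P&T_0&T_1&T_2&T_3&T_4&F_0&F_1&F_2&F_3&F_4\\ \hline
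tH^2&H^2&I&tH&tI&H&0&H&e&1&I
\end{array}
\]

Let $N\ne0$ be the space of formal combinations of the eleven diagrams which vanish in $\cC_5$. It is preserved by $\rho$, and by the operator $h$ defined by the formulas above. A rotational eigenvector has the form
\[ v=\pi P+\sum_i\zeta^i(\alpha T_i+\beta F_i),\]
where $\zeta^5=1$, and $\pi=0$ unless $\zeta=1$. With $\sigma=\alpha+t\pi$, the condition $\mu v=0$ reads
\begin{equation}\label{eq:five}
B\sigma+\zeta^{\pm2}\beta=0,\qquad A\sigma+(\zeta^{\pm1}+t\zeta^{\pm3})\alpha+\zeta^{\mp1}\beta=0
\end{equation}
for both choices of sign. A nonzero solution with $\zeta\ne1$ has $\beta=0$, hence $B=0$ and $A=1$, and finally $t=-\zeta^2-\zeta^3$. So these solutions are exactly the relations \eqref{eq:ABA}. Applying $h$ to one of them expresses $P$ in terms of forests.

If $N$ contains no such element, then $\rho$ fixes $N$ pointwise. Choose $v\in N$ to be an eigenvector of $h$, with eigenvalue $w$. The coefficients of $P$, $T_2$ and $T_0$ in $hv=wv$ give
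\[ \alpha=(w-A)\pi,\qquad \beta=(w-A)\alpha,\qquad B\pi=w\alpha. \]
Thus $\pi\ne0$, and we may take $\pi=1$, so that
\begin{equation}\label{eq:w}
A=w-\alpha,\qquad B=w\alpha,\qquad\beta=\alpha^2.
\end{equation}

In either case we have reduction rules, so the forests span $\cC_5$. Each of them has a fork, so every solution of \eqref{eq:five} lies in $N$. If $B=0$, this proves \eqref{eq:ABA}.

If $B\neq0$, then \eqref{eq:w} holds with $w,\alpha\neq0$. Put $z=A/\alpha$, so that $w=(z+1)\alpha$ and $z\ne-1$. The first equation of \eqref{eq:five} becomes $t+\alpha=-1/(z+1)$. The first equation of \eqref{eq:AB} says $(t-w)(t+\alpha)=A$, which now becomes $(z+1)(z^2-2)\alpha=1$. The second equation of \eqref{eq:AB} gives $d$, and we arrive at \eqref{eq:G2}.

It remains to count. The eigenvalues $\zeta\ne1$ contribute two dimensions to $N$ if $B=0$, and none otherwise. For $\zeta=1$, the system \eqref{eq:five} determines $\beta$ and imposes
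\[ (A-B+1+t)\alpha+t(A-B)\pi=0. \]
This leaves one dimension unless both coefficients vanish. They cannot both vanish when $t=0$, as then $B=-A$ and $2p=1$. So they vanish exactly when $t=-1$ and $A=B=1$. This is the point $(d,t)=(-1,-1)$, or $z^2=z+1$. \qed

\subsection*{Proof of Proposition \ref{prop:5r} (Realization)}
Let $t^2=t+1$, and let $\langle\Gamma\rangle$ be the value of a closed diagram in the golden category with circle value $\varphi=1-t$. In that category $H^2=H+I$, as we check by multiplying by $e$ and $I$. The table for $\mu$ then shows that $\sum_i\zeta^iT_i$ is orthogonal to all forests, so it vanishes. Now consider the invariant
\[ \Gamma\longmapsto(d/\varphi)^{\#\{\text{components of }\Gamma\}}\,\langle\Gamma\rangle. \]
Its circle value is $d$. It inherits the other relations in question from the golden category, because all their terms are connected. So it defines a trivalent category satisfying \eqref{eq:ABA}.

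This is the category $ABA_{(d,t)}$ of \cite{MPS}. There each golden edge is flanked by two Temperley--Lieb strands with loop value $\delta=\sqrt{d/\varphi}$, and each vertex is weighted by $\delta^{-1/2}$. By Euler's formula this contributes $\delta^2$ for each component.

Kuperberg \cite{Kup} proved that there is a $\bbC(q)$-valued invariant of closed diagrams, equal to $1$ on the empty diagram, which obeys the reduction rules given by \eqref{eq:G2}. (His $q$ is our $q^2$, and his vertex is scaled differently.) By Lemma \ref{lem:reduce} its values lie in $\bbZ[z,\alpha]$, so it can be specialized to any $z\ne-1,\pm\sqrt2$. The resulting trivalent category is $(G_2)_q$. \qed

\section{Diagrams with six legs}\label{sec:six}

Number the boundary points modulo $6$, and call $(j,j+1)$ gap $j$. We need the following diagrams. Their rotations are indexed by the gap to which gap $0$ is carried.
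\begin{gather*}
\Pi_0=\six{\draw (b0)--(180:.65)--(b1) (180:.65)--(180:.35);
\draw (180:.35)--(90:.5)--(30:.55)--(-30:.55)--(-90:.5)--cycle;
\draw (90:.5)--(b2) (30:.55)--(b3) (-30:.55)--(b4) (-90:.5)--(b5);}\qquad
D_0=\six{\draw (b1)--(120:.6)--(b2) (b5)--(-120:.6)--(b0);
\draw (120:.6)--(30:.4)--(-30:.4)--(-120:.6) (30:.4)--(b3) (-30:.4)--(b4);}\qquad
S_0=\six{\draw (b0)--(180:.5)--(b1) (b2)--(60:.5)--(b3) (b4)--(-60:.5)--(b5);
\draw (0,0)--(180:.5) (0,0)--(60:.5) (0,0)--(-60:.5);}\\
L_0=\six{\draw (b0) .. controls (-.3,0) .. (b1);
\draw (b2)--(b5) (0,0)--(.5,0) (b3)--(.5,0)--(b4);}\qquad
K_0=\six{\draw (b0) .. controls (-.3,0) .. (b1);
\draw (b2)--(60:.45)--(b3) (b4)--(-60:.45)--(b5) (60:.45)--(-60:.45);}\qquad
U_0=\six{\draw (b0) .. controls (180:.3) .. (b1) (b2) .. controls (60:.3) .. (b3) (b4) .. controls (-60:.3) .. (b5);}
\end{gather*}
Following \cite{MPS}, we call the $\Pi_j$ \emph{pentaforks}. The diagrams $S_j$ and $U_j$ depend only on the parity of $j$, so the last five families contain $22$ forests. The other $12$ forests are fixed by the half-turn $\rho^3$: they are six zigzag trees, three pairs of tripods, and three triples of parallel strands. Call an element \emph{even} or \emph{odd} if $\rho^3$ fixes or negates it.

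\begin{thm}\label{thm:6}
A cubic category with $\dim\cC_5=11$ and $\dim\cC_6\le40$ is $H3$ or its Galois conjugate.
\end{thm}

This time there are three propositions.

\begin{prop}[Non-existence]\label{prop:6n}
No category satisfies the hypotheses of Theorem \ref{thm:6} unless $d^2-3d-1=0$ and $t=(5-2d)/3$.
\end{prop}

\begin{prop}[Uniqueness]\label{prop:6u}
A category satisfying the hypotheses of Theorem \ref{thm:6} is determined by $d$ and $t$.
\end{prop}

\begin{prop}[Realization]\label{prop:6r}
The category $H3$ and its Galois conjugate are trivalent, with $d=(3\pm\sqrt{13})/2$ and dimensions $1,0,1,1,4,11,37$.
\end{prop}

\subsection*{Proof of Proposition \ref{prop:6n} (Non-existence)}
Let $\cC$ satisfy the hypotheses. By Proposition \ref{prop:5}, the diagrams $P,T_i,F_i$ are a basis of $\cC_5$. Put
\[
c=2A-1,\qquad k=tc-A^2,\qquad \lambda=c-Ap,\qquad \ell=-B-\lambda,\qquad u=-2AB-\ell-tk,
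\]
and
\begin{equation}\label{eq:r}
r=\sum_{j=0}^5(-1)^j\bigl(\Pi_j+cD_j+\ell L_j+kK_j\bigr)-t(S_0-S_1)+u(U_0-U_1).
\end{equation}
We first show that $r$ is the only possible odd relation.

\begin{lem}\label{lem:odd}
An odd formal combination of forests and pentaforks which vanishes in $\cC_6$ is a multiple of $r$.
\end{lem}

\begin{proof}
It suffices to treat a rotational eigenvector
\[ \sum_{j=0}^5\zeta^j\bigl(\pi\Pi_j+c'D_j+\ell'L_j+k'K_j\bigr)+s'(S_0-S_1)+u'(U_0-U_1), \]
where $\zeta^3=-1$, and $s'=u'=0$ unless $\zeta=-1$. Apply $\mu$ at gap $0$. Call the new point $0$, and rename the points $2,3,4,5$ as $1,2,3,4$. The images of the diagrams are as follows.
\[
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\
\zeta^j&1&\zeta&-\bar\zeta&-1&-\zeta&\bar\zeta\\ \hline
\Pi_j&P&P_3&t\square_4&t\square_0&t\square_1&P_2\\
D_j&P&T_3&tT_4&tT_0&tT_1&T_2\\
L_j&0&T_2&tF_4&F_0&tF_1&T_3\\
K_j&0&T_4&F_4&tF_0&F_1&T_1\\
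S_j&T_0&\square_0\\
U_j&0&F_0
\end{array}
\]
Expand by \eqref{eq:h2} and read off six coefficients:
\begin{align*}
P:&\quad (1+A\zeta+A\bar\zeta)\pi+c'=0,\\
T_0:&\quad -tA(\zeta+\bar\zeta)\pi-tc'+s'=0,\\
T_1:&\quad (\bar\zeta A^2-tA)\pi-\zeta tc'+\bar\zeta k'-As'=0,\\
T_2:&\quad \zeta(\ell'-Ap\pi)+\bar\zeta(B\pi+c')=0,\\
T_3:&\quad \bar\zeta(\ell'-Ap\pi)+\zeta(B\pi+c')=0,\\
F_0:&\quad AB(\zeta+\bar\zeta)\pi-\ell'-tk'-u'=0.
\end{align*}
These express $c',s',k',\ell',u'$ in turn as multiples of $\pi$, so we may take $\pi=1$. The first two equations give $s'=-t$. If $\zeta=-1$, the solution is $r$.

Otherwise $\zeta+\bar\zeta=1$ and $s'=0$. Then $t=0$, $B=-A$ and $c'=-1-A$. The equations for $T_2$ and $T_3$ give $B+c'=0$. Hence $2p=-2A=1$, contrary to Lemma \ref{lem:cubic}.
\end{proof}

Now identify $\cC_6$ with $\End(X^3)$, placing $1,2,3$ at the top and $0,5,4$ at the bottom. Gaps $0$ and $3$ are then at the sides, and we call the other four gaps \emph{horizontal}. Let $J$ be the ideal spanned by the morphisms factoring through $X^2$. It contains every diagram with a fork or a cap at a horizontal gap. The half-turn is an anti-automorphism of $\End(X^3)$ which preserves $J$.

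\begin{lem}\label{lem:J}
The ideal $J$ has dimension at least $35$. It is spanned by even elements, together with those forests and pentaforks that have a fork or cap at a horizontal gap.
\end{lem}

\begin{proof}
The idempotents $e/d$ and $I$ split $\cA=\End(X^2)$ as $\bbC\times\bbC\times\Lambda$, where $\Lambda=\bbC[H]/(H^2-AH-B)$. Identify the right $\cA$-module $M=\Hom(X^2,X^3)$ with $\cC_5$, taking the points $2,3$ as the source. Then $Me$ has basis $F_0$, and $MI$ has basis $F_2,F_3,T_1,T_4$. By \eqref{eq:h1}, the quotient $M/(Me+MI)$ is free over $\Lambda$ on $F_1,F_4,T_0$. So $M$ is projective, and
\[ \dim\End_{\cA}(M)=1^2+4^2+2\cdot3^2=35. \]

Given an $\cA$-linear map $\phi\colon M\to\cA$, nondegeneracy provides $b'\colon X^3\to X^2$ with $\tr(b'v)=\tr\phi(v)$ for all $v\in M$. Replacing $v$ by $va$ for $a\in\cA$ shows that $b'v=\phi(v)$. Since $M$ is projective, $\End_\cA(M)$ is spanned by the maps $v\mapsto b\phi(v)=bb'v$ with $b\in M$. Thus $J$ surjects onto $\End_\cA(M)$.

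For the second claim, $J$ is spanned by products $bb'$ of basis diagrams. Every basis diagram $b$ other than $T_0$ and $P=T_0H$ has a fork or cap at two adjacent target points, and the corresponding statement holds for $b'$. The remaining products are $T_0H^iT_0^*$, where $T_0^*$ is the half-turn of $T_0$, and these are even. Finally, given a diagram with a fork or cap, we keep that fork or cap and expand the rest in the basis of $\cC_5$ or $\cC_4$. This gives forests and at most one pentafork.
\end{proof}

So the algebra $R=\End(X^3)/J$ has dimension at most $5$. Let $x,y\in R$ be the images of $H\otimes1=L_3$ and $1\otimes H=L_0$. The half-turn exchanges them, and
\[ x^2=Ax+B,\qquad y^2=Ay+B,\qquad xyx=\Pi_3,\qquad yxy=\Pi_0 \]
in $R$. Put
\[ m=y-x,\qquad n=x+y-A,\qquad \kappa=n^2-2B. \]
The quadratic equations give $mn=-nm$, so $\kappa$ commutes with $x$ and $y$. They also give, in turn,
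\begin{equation}\label{eq:words}
xy+yx=\kappa+An,\qquad xyx=\kappa x-By+AB,\qquad xyxy=\kappa xy-B^2,
\end{equation}
and the same formulas with $x$ and $y$ exchanged. In particular $yxy-xyx=(\kappa+B)m$.

\begin{lem}\label{lem:r}
The relation $r=0$ holds in $\cC_6$. In $R$ we have $m\ne0$ and $\kappa m=\lambda m$.
\end{lem}

\begin{proof}
Suppose that the odd elements $m$ and $\kappa m$ of $R$ are independent. We claim that the even elements $1,\kappa,n,nm$ are then independent too, contradicting $\dim R\le5$. Let $a_1+a_2\kappa+a_3n+a_4nm=0$. Taking the anticommutator with $m$ gives $2(a_1+a_2\kappa)m=0$, so $a_1=a_2=0$. Multiplying by $n$ gives $(\kappa+2B)(a_3+a_4m)=0$. The odd part of this equation shows that $a_4=0$, and then multiplying by $m$ shows that $a_3=0$.

Hence $a(\Pi_0-\Pi_3)+b(L_0-L_3)\in J$ for some $(a,b)\ne(0,0)$. Write this element in terms of the spanning set of Lemma \ref{lem:J}, and take odd parts. The even elements drop out, and none of $\Pi_0,\Pi_3,L_0,L_3$ has a fork or cap at a horizontal gap. So we obtain an odd relation among forests and pentaforks in which $\Pi_0$ and $L_0$ have coefficients $a$ and $b$. By Lemma \ref{lem:odd} it is a nonzero multiple of $r$. Thus $r=0$ and $a\ne0$. As this applies to every such pair $(a,b)$, we have $m\ne0$. Finally, the image of $r$ in $R$ is $yxy-xyx+\ell m=(\kappa-\lambda)m$.
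\end{proof}

All the constraints on $t$ and $A$ will come from adding one edge to $r$.

\begin{lem}\label{lem:equations}
We have $E=0$, $f=0$ and $p\,(5A-2At-2)\,(p(t+p)-1)=0$, where
\begin{align*}
E&=(5t+4)A^2-t(8t+3)A+(2t+1)(t^2+t-1),\\
f&=2B^2-\lambda^2+A(t+p)(\lambda+B)+A(A-1)\lambda-k(A^2+B).
\end{align*}
\end{lem}

\begin{proof}
Apply $h$ to $r$ at gap $0$, and pass to $R$. Most terms land in $J$. Forks and caps at gaps $2$ and $4$ are untouched, caps at gaps $1$ and $5$ become forks, and $D_0$ becomes the hexagon $T_0T_0^*$. The other ten terms give
\[
\begin{aligned}
h\Pi_0&=t\,yxy, &\qquad hS_1&=xyx,\\
h(\Pi_1+\Pi_5)&=xyxy+yxyx, & hL_0&=y,\\
h\Pi_3&=A\,xyx+A^2(xy+yx)+Bt\,y, & hL_3&=t\,x,\\
h(D_2+D_4)&=A(xy+yx)+2By, & hK_3&=Ax+B.
\end{aligned}
\]
Here $xy$ and $yx$ are the two zigzag trees with forks at gaps $0$ and $3$. The formula for $h\Pi_3$ is the formula for $P_i$ in \eqref{eq:h2}, with a fork added to leg $i$. Each of $hD_2$, $hD_4$ and $hK_3$ needs one use of \eqref{eq:square}. Summing, we find
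\begin{equation}\label{eq:theta}
\begin{aligned}
xyxy+yxyx={}&t\,yxy+p\,xyx+A(A-1)(xy+yx)\\
&+(\ell+2Bc-Bt)y-(t\ell+Ak)x-Bk.
\end{aligned}
\end{equation}

Subtract the half-turn of \eqref{eq:theta}, and use $yxy-xyx=-\ell m$. Since $m\ne0$, we get
\begin{equation}\label{eq:E}
(1+p)\ell+B(2c-t)+Ak=0.
\end{equation}
As $\ell=1-A-p^2$, the left side expands to $-E$.

Next average \eqref{eq:theta} with its half-turn. Using \eqref{eq:E}, the result is
\begin{align*}
0={}&-(xyxy+yxyx)+\tfrac12(t+p)\bigl(xyx+yxy-\ell(x+y)\bigr)\\
&+A(A-1)(xy+yx)-Ak(x+y)-Bk.
\end{align*}
After multiplying by $m$ on either side, we may replace $\kappa$ by $\lambda$ in \eqref{eq:words}. The expression above then becomes
\[ 2B^2-\lambda(\lambda+An)+(t+p)\bigl(\lambda(n+A)+AB\bigr)+A(A-1)(\lambda+An)-Ak(n+A)-Bk. \]
This is $f+gn$, where
\[ g=2p\lambda+A(A^2-A-k)=p(2\lambda-Ac)=p\,(5A-2At-2). \]
So $(f+gn)m=0=m(f+gn)$. Since $m$ and $n$ anticommute, we have $fm=0$ and $gnm=0$. Thus $f=0$, and $gn^2m=g(\lambda+2B)m=0$. Finally, $\lambda+2B=p(t+p)-1$.
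\end{proof}

We finish by taking the three factors in Lemma \ref{lem:equations} one at a time.

\smallskip\noindent\emph{Case 1: $p=0$.} Here $A=t$, $B=-t$, $\lambda=2t-1$ and $k=t^2-t$, so
\[ E=-t^3+4t^2-t-1,\qquad f=-t^4+5t^3-7t^2+5t-1. \]
Then $(t-1)E-f=(2t-1)(t-2)$. Neither $\frac12$ nor $2$ is a root of $E$, so this case does not occur.

\smallskip\noindent\emph{Case 2: $A(5-2t)=2$.} Substituting for $A$ gives
\[ (5-2t)^2E=(2t-3)^2(2t+1)(t^2-t-1). \]
If $t=\frac32$, then $A=1$ and $2p=1$, contrary to Lemma \ref{lem:cubic}. If $t^2=t+1$, that lemma gives $A=1$, which forces $t=\frac32$, a contradiction. So $(t,A,B)=(-\frac12,\frac13,\frac1{12})$, the parameters of classical $G_2$. The element
\[ v=P+\tfrac16\sum_iT_i+\tfrac1{36}\sum_iF_i \]
satisfies \eqref{eq:five}, so it is orthogonal to all forests. By \eqref{eq:h1} and \eqref{eq:h2} we have $hv=\frac12v$, so $v$ is also orthogonal to $P=hT_0$. Thus $v=0$, contradicting the independence of the eleven diagrams.

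\smallskip\noindent\emph{Case 3: $p(t+p)=1$.} Here $t=p^{-1}-p$ and $A=p^{-1}-2p$, from which $\ell=B$ and $k=-B/p$. Equation \eqref{eq:E} becomes
\[ B\,(2p-1)(3p^2+p-1)=0. \]
We know that $2p\neq1$, and \eqref{eq:AB} gives $Bd=1-tp=p^2\ne0$. Therefore $3p^2+p-1=0$. It follows that $t=2p+1$, $B=2p^2-1$ and $d=p^2/B=1-3p$. Eliminating $p$ gives $d^2-3d-1=0$ and $t=(5-2d)/3$. \qed

\subsection*{Proof of Proposition \ref{prop:6u} (Uniqueness)}
We follow the argument for closed graphs in \cite[Section 6]{MPS}. Two such categories with the same $d$ and $t$ share the relations \eqref{eq:square} and $r=0$, by Lemmas \ref{lem:cubic} and \ref{lem:r}. Let $\nu$ be the difference of their evaluations of closed diagrams. Suppose that $\nu(\Gamma)\neq0$, where $\Gamma$ has the least possible number $V$ of vertices. Then $\nu$ vanishes on every diagram with $V$ vertices that contains a polygon with at most four sides.

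Since $\cC_0,\cC_1,\cC_2$ have dimensions $1,0,1$, we may take $\Gamma$ connected, and it cannot be disconnected by cutting one or two edges. So on the sphere its faces are polygons, each with at least five sides, and two faces share at most one edge.

Some pentagon of $\Gamma$ is adjacent to a pentagon or a hexagon \cite{Wer}. To see this, give each $s$-gon the charge $6-s$, for a total of $12$, and let each pentagon pass $\frac15$ to each neighbour. If the claim failed, pentagons and hexagons would end with no charge. An $s$-gon with $s\ge7$ would have no two consecutive pentagonal neighbours, and so would end with at most $6-s+\frac15\lfloor s/2\rfloor<0$. This is impossible.

So $\Gamma$ contains $W_5$ or $W_6$, where $W_s$ is the diagram with $s+1$ legs formed by a pentagon and an adjacent $s$-gon. Write $W\equiv W'$ if $\nu$ vanishes on every closure of $W-W'$ with $V$ vertices.

Join the points $0$ and $1$ of $r$ by an arc carrying $s-3$ outward legs. The forests in $r$ have fewer vertices than the pentaforks, so they can be ignored. In $\Pi_j$ the new face has $s-2$ sides for $j=0$, has $s-1$ sides for $j=2,3,4$, and has $s$ sides for $j=1,5$. The last two diagrams are copies of $W_s$ which differ by a one-step rotation, and they have the same coefficient.

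For $s=5$ the other four terms contain triangles or squares, so $W_5\equiv-\rho W_5$. Since $\rho^3W_5=W_5$, it follows that $W_5\equiv0$. For $s=6$ the other four terms contain a square or a copy of $W_5$, so $W_6\equiv-\rho W_6$. Since $\rho^7W_6=W_6$, it follows that $W_6\equiv0$. Hence $\nu(\Gamma)=0$, a contradiction. \qed

\subsection*{Proof of Proposition \ref{prop:6r} (Realization)}
Let $H2$ be the even part of the Haagerup subfactor that has six simple objects. Its three invertible objects form a copy of the group algebra of $\bbZ/3$, and Grossman and Snyder define $H3$ as the category of bimodules over this algebra. We use the following facts.
\begin{enumerate}
\item $H3$ is a unitary fusion category with simple objects $g^i$ and $g^iX$ for $i\in\bbZ/3$. The fusion rules are $Xg=g^{-1}X$ and $X^2=1+X+gX+g^2X$, and $X$ has dimension $d=(3+\sqrt{13})/2$ \cite[Theorem 1.4 and Corollary 3.24]{GS}.
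\item The object $1+X$ of $H3$ has no simple algebra structure \cite[Theorem 1.4 and Section 3]{GS}.
\item The Haagerup subfactor is determined by its principal graphs \cite{Haa,AH}; see also \cite[Section 2]{GS}.
\end{enumerate}
The fusion rules give invariant spaces of dimensions $1,0,1,1,4,11,37$.

We check that the vertex is rotationally invariant as in \cite{MPS}. By (3), $H2$ is equivalent to its complex conjugate. The group algebra has no nontrivial twists, as $H^2(\bbZ/3,\bbC^\times)=0$, so the same is true of $H3$. Conjugation by $g$ permutes the objects $g^iX$ transitively, so we may assume that the equivalence fixes $X$. The cube root of unity by which $\rho$ acts on $\Hom(1,X^3)$ is therefore real, and so equals $1$.

Let $\cC$ be the subcategory generated by the vertex. It is closed under adjoints, so it is semisimple and is a trivalent category. We must show that $\cC=H3$.

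If $\dim\cC_4\le3$, then $\cC=SO(3)_q$ by Theorem \ref{thm:4}. There $1+X$ is the internal endomorphism algebra of the Temperley--Lieb strand, which contradicts (2). So $\cC$ is cubic, and $X^2=1+X+Y+Z$ in $\cC$, where $Y$ and $Z$ become $gX$ and $g^2X$ in $H3$.

The eigenvalues of $H$ on $Y$ and $Z$ sum to $A$, and the closure of $H$ contains a monogon. Thus $0=\tr H=1+td+Ad$. If $\cC$ were an ABA category, then $A=1$ and so $t<-1$, which is incompatible with $t^2=t+1$. Since $d\ne-1$, Theorem \ref{thm:5} now gives $\dim\cC_5\ge10$.

We have $\dim\cC_5=\sum\dim\Hom_\cC(W',WX)$, summed over $W,W'\in\{1,X,Y,Z\}$. Each term is at most the corresponding term for $H3$, and those add up to $11$. So at most one term falls short. After exchanging $Y$ and $Z$ if necessary, we have
\[ YX=\gamma+X+Y+Z \]
in $\cC$, where $\gamma$ becomes $g^{\pm1}$ in $H3$ and is therefore invertible.

Frobenius reciprocity gives $Y\cong\gamma X$. Since $X$ is a summand of $YX=\gamma X^2$, the object $\gamma^{-1}X$ is a summand of $X^2$, and its image in $H3$ shows that it is $Z$. Comparing the displayed formula with $\gamma X^2=\gamma+Y+\gamma Y+X$ gives $\gamma Y\cong Z$. So $\gamma$ permutes $X,Y,Z$ cyclically, and $ZX=\gamma^{-1}+X+Y+Z$.

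Sums of the six objects $1,\gamma^{\pm1},X,Y,Z$ are thus closed under tensoring with $X$, so these are all the simple objects of $\cC$. They map to the six distinct simple objects of $H3$. Hence the inclusion of $\cC$ in $H3$ is an equivalence. An automorphism of $\bbC$ which negates $\sqrt{13}$ gives the second category. \qed

\medskip
The Main Theorem now follows. Theorems \ref{thm:4}, \ref{thm:5} and \ref{thm:6} show that there are no other examples. Lemma \ref{lem:reduce} and Proposition \ref{prop:6r} show that the listed examples satisfy the bounds.

\section{Prospects}

The bound on $\dim\cC_6$ entered the classification only once, to make $m$ and $\kappa m$ dependent in Lemma \ref{lem:r}. The algebra generated by two quadratic elements has a simple structure, so the quotient $R$ may remain useful for somewhat larger bounds.

The paper \cite{MPS} also contains separate results on braided categories, and on vertices with a nontrivial rotational eigenvalue. We have not treated these. The second kind is still handled by computer in recent work of Evans \cite{Ev}, and it would be natural to try the present method there.

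\end{document}
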